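\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\tO}{\tilde O}
\newcommand{\SSSP}{\mathsf{SSSP}}
\newcommand{\Carve}{\textsc{Carve}}
\newcommand{\eps}{\varepsilon}

\title{Approximating the Directed Girth\\ at Nearly the Distributed Cost of Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that $1/2$ is the right exponent for constant-factor approximation of the directed girth in low-diameter CONGEST networks.

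For every $k\ge2$, we approximate the weight of a lightest directed cycle within a factor $O(k\log k)$ in $\tO(n^{1/k}(\sqrt n+n^{2/5+o(1)}D^{2/5})+D)$ rounds, where $D$ is the hop diameter. For $D\le n^{1/4}$ and every fixed $\eps>0$, this is a constant approximation in $O(n^{1/2+\eps})$ rounds, against a known lower bound of $\tilde\Omega(\sqrt n)$. The fastest previous constant approximation takes $\tO(n^{2/3}+D)$ rounds. Assuming the Erd\H{o}s girth conjecture, our ratio is within $O(\log k)$ of the best possible for this number of rounds.

The main step reduces the problem to $\tO(n^{1/k})$ single-source shortest path computations. The same reduction gives a streaming algorithm with $\tO(n^{1+1/k})$ space and $n^{1/3+o(1)}$ passes.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a nearly tight trade-off between the approximation ratio and the round complexity of computing the girth of a directed network of small diameter.

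The girth of a weighted graph is the smallest weight of a cycle, and computing it is also called the minimum weight cycle problem. The lightest cycle through a given vertex can be found by one shortest path computation. The difficulty is that we do not know which vertex to start from, and trying all of them amounts to computing all-pairs shortest paths. Approximation algorithms try to avoid this cost. In the sequential setting they are well developed, also for directed graphs \cite{PRSTV18,CLRS20,DV20,CL21,HJVX24}.

In the distributed CONGEST model, recent work has nearly determined the complexity of approximating the girth of undirected networks \cite{MR24,CLM26,CCD26}. For directed networks, a polynomial gap has remained however large a constant ratio is allowed. Manoharan and Ramachandran \cite{MR24} placed the exponent between $1/2$ and $4/5$, and Chechik, Lifshitz and Mukhtar \cite{CLM26} lowered the upper end to $2/3$. We show that the exponent tends to $1/2$ as the ratio grows.

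We recall the known bounds in \cref{sec:undirected,sec:directed}. \Cref{sec:results} states our results and \cref{sec:techniques} explains the ideas. \Cref{sec:long,sec:short} treat cycles with many and with few edges, respectively, and \cref{sec:main} combines the two cases.

\subsection{Girth Approximation in Undirected Networks}\label{sec:undirected}

In the CONGEST model, the $n$ vertices of a graph $G$ are processors with distinct identifiers. In each synchronous round, a vertex may send one \emph{word} of $O(\log n)$ bits to each neighbor. Local computation is free. Directions and weights of edges are part of the input and do not affect communication. The underlying undirected graph is connected, and $D$ is its hop diameter. Weights are positive integers bounded by a polynomial in $n$.

We write $g$ for the girth, with $g=\infty$ if there is no cycle. An \emph{$\alpha$-approximation} is a value $\hat g$, known to all vertices, with $g\le\hat g\le\alpha g$. All algorithms in this paper are randomized and correct with high probability.

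For undirected graphs, the number of rounds can be brought arbitrarily close to $\sqrt n+D$ at a constant ratio.

\begin{theorem}[Undirected Trade-off \cite{CLM26}]\label{thm:undirected}
For every constant integer $k\ge2$ and constant $\eps>0$, a $(2k-1+\eps)$-approximation of the girth of a weighted undirected graph can be computed in $\tO(n^{(k+1)/(2k+1)}+D)$ rounds.
\end{theorem}

Chang, Chen, Dey, Jiang, Mishra, Nguyen and Yang \cite{CCD26} give a trade-off with ratio $k+1$. It nearly matches the second of the following lower bounds, both of which also apply to directed graphs.

\begin{theorem}[Lower Bounds]\label{thm:lower}
The following hold for weighted undirected graphs and for unweighted directed graphs, already when $D=O(\log n)$.
\begin{enumerate}[noitemsep]
\item Every constant approximation of the girth needs $\Omega(\sqrt n/\log n)$ rounds \cite{MR24}.
\item Assume the Erd\H{o}s girth conjecture. For every fixed integer $k\ge1$ and $\eps>0$, a $(k+1-\eps)$-approximation needs $\tilde\Omega(n^{(k+1)/(2k+1)})$ rounds \cite{CCD26} (see also \cite{CLM26}).
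\end{enumerate}
\end{theorem}

In the directed instances behind the first bound, it is hard even to decide whether a cycle exists. That bound therefore holds for every ratio, constant or not.

\subsection{Girth Approximation in Directed Networks}\label{sec:directed}

For directed graphs, a constant ratio below $2$ needs $\tilde\Omega(n)$ rounds (see \cite{MR24}). For larger ratios, the best known bound is the following.

\begin{theorem}[State of the Art for Directed Graphs \cite{CLM26}]\label{thm:previous}
For every constant $\eps>0$, a $(2+\eps)$-approximation of the girth of a weighted directed graph can be computed in $\tO(n^{2/3}+D)$ rounds.
\end{theorem}

We know of no directed counterpart of \cref{thm:undirected}. Its proof broadcasts a sparse spanner of a graph on sampled vertices, and directed graphs need not have sparse spanners. They do have sparse \emph{roundtrip} spanners. Chechik, Liu, Rotem and Sidford \cite{CLRS20} construct these sequentially, and they obtain an $O(k\log k)$-approximation of the girth in $\tO(|E|^{1+1/k})$ time. However, their algorithm grows balls one after another, and it prunes each ball by a rule that depends on its center.

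\section{Results and Technical Overview}

\subsection{Our Results}\label{sec:results}

Let $\SSSP$ be the number of rounds needed for exact single-source shortest paths in directed networks with at most $2n$ vertices, hop diameter at most $D+1$, and polynomially bounded positive integer weights. Our main result bounds the complexity of the girth in terms of this quantity.

\begin{theorem}[Directed Girth from Shortest Paths]\label{thm:main}
For every integer $k\ge2$, an $O(\min\{k\log k,\log n\})$-approximation of the girth of a weighted directed graph can be computed in
\[
\tO\bigl(n^{1/k}\,(\SSSP+\sqrt n+D)\bigr)
\]
rounds. The hidden constants and logarithmic factors do not depend on $k$.
\end{theorem}

Cao and Fineman \cite{CF23} proved that $\SSSP=\tO(\sqrt n+n^{2/5+o(1)}D^{2/5}+D)$. This leads to a directed version of \cref{thm:undirected}.

\begin{theorem}[Directed Trade-off]\label{thm:tradeoff}
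For every integer $k\ge2$, an $O(\min\{k\log k,\log n\})$-approximation of the girth of a weighted directed graph can be computed in
\[
\tO\bigl(n^{1/k}(\sqrt n+n^{2/5+o(1)}D^{2/5})+D\bigr)
\]
rounds. In particular, for every constant $\eps\in(0,1/4)$:
\begin{enumerate}[noitemsep]
\item If $D\le n^{1/4}$, an $O(\eps^{-1}\log\eps^{-1})$-approximation takes $O(n^{1/2+\eps})$ rounds.
\item If $D\le n^{1/4-\eps}$, an $O(\log n)$-approximation takes $\tO(\sqrt n)$ rounds.
\end{enumerate}
\end{theorem}

By \cref{thm:lower}, the first item shows that the infimum of the exponents of constant approximations is exactly $1/2$ in networks of small diameter. The number of rounds in the second item is optimal up to polylogarithmic factors. Neither conclusion needs a conjecture. For a large enough constant ratio, we also use polynomially fewer rounds than \cref{thm:previous} whenever $D\le n^{2/3-\Omega(1)}$.

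The dependence on the ratio is not fully determined. For a large constant ratio $\alpha$, our exponent is $1/2+O(\log\alpha/\alpha)$, while the conditional lower bound is $1/2+\Omega(1/\alpha)$. We do not close this logarithmic gap. We also make no attempt to optimize constants, so \cref{thm:previous} remains the better result for small ratios.

Our reduction is not specific to networks. Combining it with the shortest path algorithm of Hoppenworth, Li, Mahabadi and Tarnawski \cite{HLMT26} gives the following.

\begin{theorem}[Directed Girth in Streams]\label{thm:stream}
For every integer $k\ge2$, an $O(\min\{k\log k,\log n\})$-approximation of the girth of a weighted directed graph can be computed from a stream of its edges using $\tO(n^{1+1/k})$ space and $n^{1/3+o(1)}$ passes.
\end{theorem}

\subsection{Our Techniques}\label{sec:techniques}

We guess a value $R$ and look for a cycle $C$ of weight at most $R$. As in \cite{MR24,CLM26}, we distinguish cases by the number of edges of $C$. If it has at least $\sqrt n$ edges, a random set of $\tO(\sqrt n)$ \emph{terminals} meets it. There are too many terminals to search from each, but few enough to broadcast a short label for each.

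\paragraph{Shrinking the Part That Contains the Cycle.}
We repeatedly refine a random partition of the vertices until the part containing $C$ has very few terminals. One shortest path computation serves all parts at once. A refinement may split $C$, but it is enough that $C$ survives all refinements with probability $n^{-O(1/k)}$, because we can repeat the experiment.

To get this probability, a refinement that divides the number of terminals by $F$ should keep $C$ with probability $F^{-O(1/k)}$. This way of charging goes back to Seymour \cite{S95}. We sample centers at doubly exponentially growing rates, as in the directed low-diameter decompositions of \cite{BFHL25,Li25}. Haeupler, Hlad\'ik, Wang and Zhang \cite{HHWZ25} showed that such decompositions admit survival bounds of exponential form, which multiply through the recursion. We use that form of analysis, and their alternation between out-balls and in-balls. Our radii are random shifts in the style of \cite{MPX13}, which were applied to directed cycles in \cite{PRSTV18}.

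\paragraph{Partitioning by Labels.}
These decompositions need $\log\log n$ sampling rates, which would give the ratio $O(k\log\log n)$. If every ball held at most an $n^{-1/k}$ fraction of the terminals, then $O(\log k)$ rates would suffice. In \cite{CLRS20}, balls are made this small by keeping only vertices that are \emph{similar} to the center, as judged by distances to a few random landmarks. A standard shortest path algorithm cannot apply a different pruning rule for each center.

We turn similarity into a partition instead. We label each vertex by its distances to the landmarks and decompose the $\ell_\infty$ metric on these labels. This needs no search in the graph: all centers are terminals, so once their labels are broadcast, each vertex finds its part on its own. The cycle $C$ has diameter at most $R$ in this metric. We show that inside each resulting part, all ordinary out-balls are small, unless some landmark lies on a light cycle (\cref{lem:light}). A second decomposition can then use unmodified shortest path computations. The two decompositions are instances of the same procedure.

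\paragraph{Cycles with Few Edges.}
If $C$ has about $h\le\sqrt n$ edges, we need about $n/h$ sources, and their labels can no longer be broadcast. We let each search carry the label of its source. A vertex holds the search back for a time equal to the discrepancy between this label and its own. Searches that are too late are dropped. This is a version of the pruning in \cite{CLRS20,CL21}, applied on several levels as in \cite{DV20,HJVX24}. Since the test is made by the receiving vertex, it directly bounds the load of every vertex, and no separate treatment of bottleneck vertices as in \cite{MR24} is needed.

Labels of length $q$ slow every step down by a factor $q$, while three levels of pruning reduce the load by a factor $q^3$. The resulting $\tO(q(h+q+n/(hq^3)))$ rounds are $\tO(\sqrt n)$ for $q=n^{1/4}/\sqrt h$.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a directed graph without loops, with edge weights $w$. For $U\subseteq V$, we write $\dist_U$ for distance in the induced subgraph $G[U]$. We identify a cycle with its vertex set when convenient. Logarithms are to base $2$, and $n$ is larger than a suitable constant. A \emph{quasi-metric} is a function $\rho$ with values in $[0,\infty]$ such that $\rho(v,v)=0$ and $\rho(u,z)\le\rho(u,v)+\rho(v,z)$.

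We use the standard facts that a leader can be chosen in $O(D)$ rounds, and that $M$ words held anywhere in the network can be broadcast in $O(M+D)$ rounds \cite{P00}. Shortest paths are used in the following form.

\begin{definition}
A \emph{query} consists of a subgraph $G'$ of $G$ or of its reverse, a set $S$ of sources, and polynomially bounded integer offsets $\varphi(s)\ge0$ for $s\in S$. Each vertex knows its own part of the query. The answer at $v$ is $\min_{s\in S}(\varphi(s)+\dist_{G'}(s,v))$ and, if this is finite, the minimizer with the smallest identifier.
\end{definition}

The next three lemmas are elementary, and they are proved in \cref{app:proofs}.

\begin{lemma}\label{lem:query}
A query can be answered in $O(\SSSP+D)$ rounds.
\end{lemma}

\begin{lemma}\label{lem:pairs}
Let $P$ be a finite set, and let each $u\in P$ have a set $Z(u)$ of size at most $b$. Suppose that any distinct $u,t\in P$ satisfy $t\in Z(u)$ or $u\in Z(t)$. Then $|P|\le2b+1$.
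\end{lemma}

\begin{lemma}\label{lem:product}
Consider a random process with a bounded number of steps, each good or bad, that stops at its first bad step if there is one. Each step has a \emph{price} $\kappa\ge1$ determined by the past, and given the past it is good with probability at least $1/\kappa$. If the product of the prices is at most $W$ on every run without a bad step, then no step is bad with probability at least $1/W$.
\end{lemma}

\section{Cycles with Many Edges}\label{sec:long}

This section finds light cycles that meet a given set of terminals. The formal statement is as follows.

\begin{theorem}\label{thm:long}
There is a randomized algorithm that, given a set $T\subseteq V$ of terminals and integers $R\ge1$ and $2\le k\le\log n/\log\log n$, with $R$ polynomially bounded, accepts or rejects so that the following hold with high probability.
\begin{description}[labelindent=.5cm,noitemsep]
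\item[Completeness:] If some cycle of weight at most $R$ meets $T$, it accepts.
\item[Soundness:] If it accepts, then $g\le180k(\lceil\log k\rceil+1)R$.
\item[Queries:] It makes $\tO(n^{8/k})$ queries, which can be arranged in $O(k\log k)$ batches such that each query depends only on answers from earlier batches.
\item[Round complexity:] It takes $\tO(n^{8/k}(\SSSP+|T|+D))$ rounds.
\end{description}
\end{theorem}

\subsection{Overview of the Algorithm}

We fix the parameters
\[
\tau=n^{1/k},\qquad L=\lceil\log k\rceil,\qquad \Delta=30k,\qquad r=(L+1)\Delta R,
\]
and for $0\le i\le L$ we put
\[
\tau_i=\tau^{2^i},\qquad a_i=(L-i)\Delta R.
\]
Note that $\tau\ge\log n\ge k$ and $\tau_L\ge n$.

\Cref{alg:carve} partitions a set with respect to an arbitrary quasi-metric. \Cref{alg:trial} calls it twice per phase, first for the labels and then for the graph distances. The full algorithm runs $\Theta(n^{5/k}\log n)$ independent trials and accepts if one of them does.

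\begin{algorithm}[ht]
\caption{$\Carve(U,\rho)$, for a quasi-metric $\rho$ on $U\subseteq V$.}\label{alg:carve}
\begin{enumerate}
\item Let $m=|T\cap U|$ and $X\gets U$. If $m=0$, return no parts.
\item For $i=0,\dots,L$:
\begin{enumerate}[noitemsep]
\item Let $\rho_i(s,v)=\rho(s,v)$ for even $i$, and $\rho_i(s,v)=\rho(v,s)$ for odd $i$.
\item Put each terminal of $X$ into $S_i$ independently with probability $\min\{1,\tau_i^3/m\}$.
\item For each $s\in S_i$, draw an independent integer $\xi_s\ge0$ with $\Pr(\xi_s\ge j)=\tau_i^{-5j/\Delta}$, and set $r_s=a_i+R\min\{\xi_s,\Delta\}$.
\item The \emph{score} of $s\in S_i$ at $v$ is $r_s-\rho_i(s,v)$. Each $v\in X$ at which some score is nonnegative leaves $X$ and joins the part of the center $s$ with the highest score. Ties go to the smallest identifier.
\end{enumerate}
\item Return the nonempty parts. Vertices left in $X$ are discarded.
\end{enumerate}
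\end{algorithm}

\begin{algorithm}[ht]
\caption{One trial.}\label{alg:trial}
Start with the single part $V$ and run $k$ phases. In each phase, do the following for all current parts $U$ in parallel.
\begin{enumerate}
\item Choose a uniformly random set $A$ of $\lceil\tau^3\rceil$ terminals of $U$, or all of them if there are fewer. These are the \emph{landmarks}. Compute $\dist_U(v,t)$ for all $v\in U$ and $t\in A$. If a landmark lies on a cycle of weight at most $6r$ in $G[U]$, accept and stop.
\item Let $\lambda_t(v)=\min\{\dist_U(v,t),4r\}$ and $\delta(u,v)=\max_{t\in A}|\lambda_t(u)-\lambda_t(v)|$, with $\delta=0$ if $A$ is empty. Run $\Carve(U,\delta)$.
\item For each part $U'$ returned in step 2, run $\Carve(U',\dist_{U'})$. The parts returned by these calls replace $U$.
\end{enumerate}
\end{algorithm}

The quasi-metric $\rho$ stays fixed during a call of $\Carve$, even though $X$ shrinks. All radii satisfy $a_i\le r_s\le r$, and also $r_s\le a_{i-1}$ when $i\ge1$. A sampled terminal has a nonnegative score at itself, so it joins some part. Since iteration $L$ samples with probability $1$, no terminal is ever discarded.

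\subsection{Analysis of the Algorithm}

We assume that all queries are answered correctly, which holds with high probability. Soundness is then immediate, because $6r=180k(L+1)R$. For completeness, fix a cycle $C$ of weight at most $R$ and a terminal $c\in C$.

\paragraph{One iteration.}
Consider iteration $i$ of a call $\Carve(U,\rho)$ that starts with $C\subseteq X$. We call it \emph{good} if both of the following hold, where $X$ in (G2) is the set at the start of the iteration.
\begin{enumerate}[label=(G\arabic*),noitemsep]
\item Either all vertices of $C$ stay in $X$, or they all join the same part.
\item For every $s\in T\cap X$, the set $\{t\in T\cap X:\rho_i(t,s)\le a_i\}$ meets $S_i$ or has at most $m/\tau_i$ elements.
\end{enumerate}

\begin{lemma}\label{lem:iteration}
Suppose that $\rho(u,v)\le R$ for all $u,v\in C$. Given the past, iteration $i$ is good with probability at least $\tau_i^{-16/\Delta}$.
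\end{lemma}

\begin{proof}
Fix $S_i$, and first suppose that the radii are the uncapped values $a_i+R\xi_s$. Let $x_s$ be the score of $s$ at $c$. By the triangle inequality, the score of $s$ at any vertex of $C$ lies between $x_s-R$ and $x_s+R$. If $x_s<-R$ for every $s\in S_i$, then all of $C$ stays in $X$.

Otherwise, exactly one of the following disjoint events occurs: $E_s$ says that $x_s\ge-R$ and that $s$ has the highest score at $c$, after breaking ties. Condition on $\xi_{s'}$ for all $s'\ne s$. Then $E_s$ is empty or has the form $\{\xi_s\ge j\}$ for an integer $j\ge0$. Given $E_s$, we have $\xi_s\ge j+3$ with probability $\tau_i^{-15/\Delta}$. In that case $x_s\ge2R$, and $x_s\ge x_{s'}+3R$ for all $s'\ne s$. Every vertex of $C$ then joins the part of $s$. So with uncapped radii, (G1) holds with probability at least $\tau_i^{-15/\Delta}$.

The cap matters only if some $s\in S_i$ has $\xi_s>\Delta$. As $\mathbf E|S_i|\le\tau_i^3$, this has probability at most $\tau_i^3\cdot\tau_i^{-5}=\tau_i^{-2}$. Next, $S_i$ misses a fixed set of more than $m/\tau_i$ terminals of $X$ with probability at most $\exp(-\tau_i^2)$. Since $\tau_i\ge\log n$, condition (G2) fails with probability at most $n\exp(-\tau_i^2)\le\tau_i^{-2}$.

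The iteration is therefore good with probability at least $\tau_i^{-15/\Delta}-2\tau_i^{-2}$. Finally,
\[
\tau_i^{-15/\Delta}-\tau_i^{-16/\Delta}
\ge\tau_i^{-1/2}\bigl(1-e^{-1/\Delta}\bigr)
\ge\frac{\tau_i^{-1/2}}{2\Delta}
\ge2\tau_i^{-2},
\]
where the last step uses $4\Delta=120k\le120\tau_i\le\tau_i^{3/2}$.
\end{proof}

\paragraph{Sizes of the parts.}
Later iterations are more likely to split $C$. In return, they produce smaller parts.

\begin{lemma}\label{lem:size}
If $i\ge1$ and iteration $i-1$ is good, then every part formed in iteration $i$ has at most $m/\tau_{i-1}$ terminals.
\end{lemma}

\begin{proof}
Let $s$ be the center of the part. Each terminal $t$ of the part was in $X$ at the start of iteration $i-1$, and $\rho_{i-1}(t,s)=\rho_i(s,t)\le r_s\le a_{i-1}$. So $t$ belongs to the set that (G2) associates with $s$ in iteration $i-1$. This set misses $S_{i-1}$, since otherwise $s$ would have left $X$ in that iteration. By (G2), it has at most $m/\tau_{i-1}$ elements.
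\end{proof}

This says nothing about iteration $0$, which is where the landmarks come in. Consider a phase that starts with $C\subseteq U$, and let $m=|T\cap U|$. Let $Y$ be the set of terminals that lie on a cycle of weight at most $6r$ in $G[U]$. For $s,u\in U$, let
\[
Z(s,u)=\{t\in T\cap U:\dist_U(s,t)\le r\ \text{ and }\ \dist_U(u,t)>3r\}.
\]
The choice of landmarks is \emph{good} if $A$ meets each of the sets $Y$ and $Z(s,u)$ that has more than $m/(8\tau)$ elements. These sets do not depend on $A$. The choice is therefore bad with probability at most $(n^2+1)\exp(-\tau^2/8)\le1/n$.

\begin{lemma}\label{lem:light}
Suppose that the choice of landmarks is good and that step 1 does not accept. Then for every part $U'$ returned by $\Carve(U,\delta)$ and every $s\in U'$, the set
\[
P=\{t\in T\cap U':\dist_{U'}(s,t)\le r\}
\]
has at most $m/\tau$ elements.
\end{lemma}

\begin{proof}
Put $b=m/(8\tau)$. No landmark lies in $Y$, so $|Y|\le b$. In particular $c\in Y$ is not a landmark, so $m>\tau^3$.

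The function $\delta$ is symmetric, and all of $U'$ lies within $\delta$-distance $r$ of one center. Hence $\delta(s,u)\le2r$ for every $u\in U'$. A landmark $t\in Z(s,u)$ would give $\lambda_t(u)-\lambda_t(s)>2r$. So $Z(s,u)$ contains no landmark, and $|Z(s,u)|\le b$ for every $u\in U'$.

Take distinct $u,t\in P\setminus Y$. Both are within distance $r$ from $s$ in $G[U]$. One of $\dist_U(u,t)$ and $\dist_U(t,u)$ exceeds $3r$, since otherwise $u\in Y$. Thus $t\in Z(s,u)$ or $u\in Z(s,t)$. \Cref{lem:pairs} gives $|P\setminus Y|\le2b+1$, and so $|P|\le3b+1\le m/\tau$.
\end{proof}

\paragraph{Success probability.}
We now charge the risk of splitting $C$ to the decrease in the number of terminals.

\begin{lemma}\label{lem:trial}
A trial accepts with probability at least $\frac12n^{-5/k}$.
\end{lemma}

\begin{proof}
We follow the part that contains $C$. The steps of the process are the choices of landmarks in this part, with price $(1-1/n)^{-1}$, and the iterations $i$ of $\Carve$ that start with $C\subseteq X$, with price $\tau_i^{16/\Delta}$. We stop at the first bad step or when the trial ends.

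If $C\subseteq U$, then $\dist_U(u,v)\le R$ for all $u,v\in C$, and hence also $\delta(u,v)\le R$. The same bound holds for $\dist_{U'}$ if $C\subseteq U'$. So \cref{lem:iteration} applies to both calls, and the prices are valid for \cref{lem:product}.

Consider a run without a bad step, and a phase in which the trial does not accept. Suppose it starts with $m$ terminals in the part of $C$. By (G1), and because $c$ is never discarded, all of $C$ joins one part $U'$ in some iteration $i$ of step 2, and then one part $U''$ in some iteration $j$ of step 3. We claim that
\[
|T\cap U''|\le m/F,\qquad\text{where } F=\max\{\tau,\sqrt{\tau_i},\sqrt{\tau_j}\}.
\]
If $j=0$, \cref{lem:light} gives $|T\cap U''|\le m/\tau$. If $j\ge1$, \cref{lem:size} gives $|T\cap U''|\le m/\tau_{j-1}$, and $\tau_{j-1}=\sqrt{\tau_j}\ge\tau$. If $i\ge1$, the same lemma also gives $|T\cap U'|\le m/\sqrt{\tau_i}$. Since $\sqrt{\tau_0}\le\tau$, the claim follows.

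We have $\tau_0\tau_1\cdots\tau_i\le\tau_i^2\le F^4$, and likewise for $j$. The prices of the iterations of this phase therefore multiply to at most $F^{128/\Delta}$. The part of $C$ starts with at most $n$ terminals and always contains $c$, so the values $F$ of all phases multiply to at most $n$. The product of all prices is thus at most
\[
(1-1/n)^{-k}\,n^{128/\Delta}\le2n^{5/k}.
\]

Finally, a run without a bad step accepts. Indeed, if it reaches phase $k$, the part of $C$ has at most $n/\tau^{k-1}=\tau$ terminals, and then $c$ is a landmark. \Cref{lem:product} completes the proof.
\end{proof}

\paragraph{Implementation.}
We name each part by its center. These names are distinct, because a sampled terminal leaves $X$ at once. Every vertex keeps track of its own part, the parts of its neighbors, and the parts of all terminals. The leader makes all random choices and broadcasts them. Each query uses the subgraph of edges whose ends lie in the same part, so it serves all parts simultaneously.

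Step 1 takes one batch of $\lceil\tau^3\rceil$ queries in the reverse graph. The sources of the $j$-th query are the $j$-th landmarks of all parts, with offset $0$. Neighbors then exchange their answers. A landmark $t$ obtains the weight of the lightest cycle through it as the minimum of $w(t,v)+\dist_U(v,t)$ over its edges $(t,v)$ in $G[U]$.

Step 2 takes no queries. The terminals broadcast their labels $(\lambda_t(\cdot))_{t\in A}$, which are $O(|T|\tau^3)$ words in total. Whether a terminal leaves $X$ depends only on these labels and on the random choices. The leader can therefore run $\Carve(U,\delta)$ on the terminals alone, and broadcast the sets $S_i$ and the radii. Every vertex then computes its part from its own label.

Step 3 takes one query per iteration, in the original direction for even $i$ and in reverse for odd $i$. The subgraph is the union of the graphs $G[U']$ throughout. The sources are the sampled terminals, with offsets $\varphi(s)=r-r_s$. The answer at $v$ is $r$ minus the highest score at $v$, together with the center that attains it. The terminals then broadcast which parts they joined.

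\begin{proof}[Proof of \cref{thm:long}]
We have already seen soundness. By \cref{lem:trial}, one of $\Theta(n^{5/k}\log n)$ trials accepts with high probability, which gives completeness. A trial makes $O(k(\tau^3+L))$ queries in at most $k(L+2)$ batches, and different trials can share batches. By \cref{lem:query}, a trial takes $\tO(\tau^3(\SSSP+|T|+D))$ rounds. Since $\tau^3=n^{3/k}$, the bounds follow.
\end{proof}

\section{Cycles with Few Edges}\label{sec:short}

For cycles with $O(\sqrt n)$ edges, we get an absolute constant ratio with no polynomial overhead.

\begin{theorem}\label{thm:short}
There is a randomized algorithm that, given integers $R\ge1$ and $1\le h\le\sqrt n$, accepts or rejects so that the following hold with high probability.
\begin{description}[labelindent=.5cm,noitemsep]
\item[Completeness:] If some cycle of weight at most $R$ has between $h$ and $2h$ edges, it accepts.
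\item[Soundness:] If it accepts, then $g\le432R$.
\item[Round complexity:] It takes $\tO(\sqrt n+D)$ rounds.
\end{description}
\end{theorem}

\subsection{Overview of the Algorithm}

We round the weights in the usual way \cite{N14}, giving edge $e$ the \emph{length} $\ell(e)=\lceil w(e)h/R\rceil\ge1$. Put $H=3h$. A cycle of weight at most $R$ with at most $2h$ edges has length at most $H$. Conversely, a walk of length $xH$ has weight at most $3xR$.

There are four levels. Let $q=n^{1/4}/\sqrt h$, so that $1\le q\le n^{1/4}$. Level $j$ has a set $S_j$ of sources, which contains each vertex independently with probability $p_j$, and a horizon $r_j$:
\[
p_j=\frac{q^j}{n}\quad(j\le3),\qquad
p_4=\min\Bigl\{1,\frac{c_0\log n}{h}\Bigr\},\qquad
r_j=4\cdot3^{4-j}H .
\]
Here and below, $c_0$ and $c_1$ are large enough constants, with $c_1$ chosen after $c_0$.

\paragraph{Arrival times.}
We define \emph{arrival times} $d_j$ and \emph{discrepancies} $\delta_j$ by induction, starting from $\delta_0=0$. A \emph{timed walk} of level $j$ from $t$ is a walk $t=v_0,v_1,\dots,v_p$ with integer times $0=x_0,x_1,\dots,x_p$ such that
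\[
x_a\ge x_{a-1}+\ell(v_{a-1},v_a)\qquad\text{and}\qquad x_a\ge\delta_{j-1}(v_a,t)\qquad(1\le a\le p).
\]
For all $t,v\in V$, let $d_j(t,v)$ be the earliest time at which such a walk reaches $v$, or $\infty$ if none does. Write $\bar d_j=\min\{d_j,r_j\}$ and put
\[
\delta_j(v,u)=\max\Bigl\{\delta_{j-1}(v,u),\ \max_{t\in S_j}\bigl(\bar d_j(t,u)-\bar d_j(t,v)\bigr)\Bigr\}.
\]
Each $\delta_j$ is a quasi-metric, since a maximum of functions that satisfy the triangle inequality satisfies it too. The function $d_j$ depends only on $S_1,\dots,S_{j-1}$. If $\dist_\ell$ denotes distance under $\ell$, the definitions give
\begin{equation}\label{eq:basic}
\dist_\ell(t,v)=d_1(t,v)\le\dots\le d_4(t,v)\qquad\text{and}\qquad\delta_{j-1}(v,t)\le d_j(t,v).
\end{equation}

Let $P_j(v)=\{t\in V:d_j(t,v)\le r_j\}$. The \emph{list} $\Lambda_j(v)$ consists of the sources $t\in S_j\cap P_j(v)$ together with the values $d_j(t,v)$. The lists of $u$ and $v$ up to level $j$ determine $\delta_j(v,u)$.

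\paragraph{Computing the lists.}
\Cref{alg:short} runs all searches of a level together, using random starting delays \cite{LMR94}. It allows a list of level $j$ to have $B_j$ entries, where
\[
B_j=\lceil c_1q\log n\rceil\quad(j\le3),\qquad B_4=\bigl\lceil c_1\sqrt n\log^2n/q\bigr\rceil .
\]

\begin{algorithm}[ht]
\caption{Detecting a light cycle with between $h$ and $2h$ edges.}\label{alg:short}
\begin{enumerate}
\item For $j=1,2,3,4$:
\begin{enumerate}[noitemsep]
\item Each $t\in S_j$ draws a uniform delay $y_t\in\{1,\dots,B_j\}$. Its \emph{token} consists of $t$, $y_t$ and $\Lambda_1(t),\dots,\Lambda_{j-1}(t)$. The estimate of $t$ for itself is $0$, and all other estimates are $\infty$.
\item Run $B_j+r_j$ time slots. Suppose that at the start of slot $y_t+x$, with $x\le r_j$, the estimate of $u$ for $t$ equals $x$. Then $u$ adds $(t,x)$ to $\Lambda_j(u)$ and sends $x$ and the token of $t$ to its out-neighbors.
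\item On receiving this from $u$, a vertex $v$ lowers its estimate for $t$ to $\max\{x+\ell(u,v),\delta_{j-1}(v,t)\}$ if that value is smaller.
\item A vertex that would send more than $c_1\log n$ tokens in one slot, or more than $B_j$ in the level, raises an \emph{alarm} and stops sending.
\end{enumerate}
\item Accept if some vertex raised an alarm, or if some edge $(u,t)$ has $\ell(u,t)\le H$ and $t$ appears in $\Lambda_4(u)$.
\end{enumerate}
\end{algorithm}

If there is no alarm, the lists are computed exactly. Indeed, for $v\ne t$,
\[
d_j(t,v)=\min_{(u,v)\in E}\max\{d_j(t,u)+\ell(u,v),\ \delta_{j-1}(v,t)\}.
\]
All lengths are at least $1$. By induction on $x\le r_j$, a vertex $v$ therefore sends the token of $t$ in slot $y_t+x$ exactly when $d_j(t,v)=x$.

\subsection{Analysis of the Algorithm}

\paragraph{Completeness.}
A search is never held back for long while it goes around a short cycle.

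\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle of length at most $H$. For $1\le j\le4$, all $u,v\in C$ and all $t\in V$,
\[
d_j(t,u)\le d_j(t,v)+jH\qquad\text{and}\qquad\delta_j(v,u)\le jH.
\]
\end{lemma}

\begin{proof}
By induction, $\delta_{j-1}$ is at most $(j-1)H$ on $C$; for $j=1$ this holds as $\delta_0=0$. Suppose that $x=d_j(t,v)$ is finite. By \eqref{eq:basic} and the triangle inequality, every $z\in C$ satisfies
\[
\delta_{j-1}(z,t)\le\delta_{j-1}(z,v)+\delta_{j-1}(v,t)\le(j-1)H+x.
\]
Take a timed walk that reaches $v$ at time $x$, and extend it along $C$ to $u$. Give each new vertex $z$ the time $x+(j-1)H$ plus the length of $C$ from $v$ to $z$. This is a timed walk, and it reaches $u$ by time $x+jH$. This proves the first inequality. It remains true after truncating at $r_j$, which gives the second.
\end{proof}

\paragraph{Soundness.}
We must show that an alarm is unlikely when there is no light cycle. The key point is that few vertices can reach any given vertex in time.

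\begin{lemma}\label{lem:load}
If $g>432R$, then with high probability $|P_{j+1}(v)|=O(\log n/p_j)$ for all $v\in V$ and $j\le3$.
\end{lemma}

\begin{proof}
Fix $S_1,\dots,S_{j-1}$, and hence $d_j$. Write $x=r_{j+1}$, so that $r_j=3x$. For $v,s\in V$, let
\[
Z(v,s)=\{t\in V:d_j(t,v)\le x\ \text{ and }\ d_j(t,s)>2x\}.
\]
With high probability, $S_j$ meets each of these sets that has more than $b=c_0\log n/p_j$ elements. Assume that it does.

Let $s\in P_{j+1}(v)$. By \eqref{eq:basic}, $\delta_j(v,s)\le d_{j+1}(s,v)\le x$. A source $t\in S_j\cap Z(v,s)$ would give $\bar d_j(t,s)-\bar d_j(t,v)>x$. So there is no such source, and $|Z(v,s)|\le b$.

Now take distinct $s,t\in P_{j+1}(v)$. By \eqref{eq:basic}, $d_j(s,v)\le x$ and $d_j(t,v)\le x$. If $d_j(s,t)$ and $d_j(t,s)$ were both at most $2x$, there would be a cycle of length at most $4x\le4r_2=144H$. Its weight would be at most $432R$, which is excluded. Hence $t\in Z(v,s)$ or $s\in Z(v,t)$. \Cref{lem:pairs} gives $|P_{j+1}(v)|\le2b+1$.
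\end{proof}

\begin{lemma}\label{lem:alarm}
If $g>432R$, then with high probability no alarm is raised.
\end{lemma}

\begin{proof}
It suffices to show that the process without alarms stays within both limits. The set $P_j(v)$ is independent of $S_j$, so given the earlier levels, $|\Lambda_j(v)|$ is binomial with mean $p_j|P_j(v)|$. For $j=1$ this mean is at most $q$. By \cref{lem:load}, it is $O(q\log n)$ for $j=2,3$, and for $j=4$ it is
\[
O\Bigl(\frac{n\log^2n}{hq^3}\Bigr)=O\Bigl(\frac{\sqrt n\log^2n}{q}\Bigr),
\]
since $hq^2=\sqrt n$. By Chernoff bounds, with high probability $|\Lambda_j(v)|\le B_j$ for all $v$ and $j$.

Fix such lists, a vertex $v$ and a slot of level $j$. The delays are independent of the lists. Each source in $\Lambda_j(v)$ has its token sent by $v$ in this slot with probability at most $1/B_j$, independently of the others. The expected number of tokens is at most $1$. Another Chernoff bound, and a union bound over all vertices and slots, finish the proof.
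\end{proof}

\begin{proof}[Proof of \cref{thm:short}]
Let $C$ have weight at most $R$ and between $h$ and $2h$ edges, so its length is at most $H$. With high probability it contains some $t\in S_4$. Let $u$ precede $t$ on $C$. \Cref{lem:cycle} with $v=t$ gives $d_4(t,u)\le4H=r_4$. So either there is an alarm or $t$ appears in $\Lambda_4(u)$. In both cases the algorithm accepts.

Suppose that $g>432R$. By \cref{lem:alarm}, with high probability there is no alarm. An edge $(u,t)$ as in step 2 would close a cycle of length at most $5H$, and hence of weight at most $15R$. So the algorithm rejects.

A token has $O(q\log n)$ words, so a slot takes $O(q\log^2n)$ rounds. The four levels together take
\[
\tO\bigl(q\,(q+\sqrt n/q+h)\bigr)=\tO(\sqrt n)
\]
rounds, because $q^2\le\sqrt n$ and $qh=n^{1/4}\sqrt h\le\sqrt n$. Announcing the outcome takes $O(D)$ more rounds.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

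Given $k\ge2$, let
\[
k'=\min\{8k,\lfloor\log n/\log\log n\rfloor\},\qquad\alpha=180k'(\lceil\log k'\rceil+1).
\]
Then $n^{8/k'}=\tO(n^{1/k})$ and $432\le\alpha=O(\min\{k\log k,\log n\})$. The guesses $R$ are the powers of two up to $2n\max_ew(e)$. There are $O(\log n)$ of them.

\begin{proof}[Proof of \cref{thm:main}]
Put each vertex into $T$ independently with probability $c_0\log n/\sqrt n$. With high probability, $|T|=\tO(\sqrt n)$. For every guess $R$, run \cref{thm:long} with $T$ and $k'$, and run \cref{thm:short} for every power of two $h\le\sqrt n$. Output $\hat g=\alpha R$ for the smallest $R$ at which some run accepts, and $\hat g=\infty$ if no run accepts. The number of rounds is as claimed.

With high probability all runs are correct. Soundness then gives $g\le\hat g$. Suppose that $g$ is finite, fix a lightest cycle $C$, and consider the guess with $g\le R<2g$. If $C$ has at least $\sqrt n$ edges, then with high probability it meets $T$, and the run of \cref{thm:long} accepts. Otherwise $C$ has between $h$ and $2h$ edges for one of our values of $h$, and the corresponding run of \cref{thm:short} accepts. Hence $\hat g\le2\alpha g$.
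\end{proof}

\begin{proof}[Proof of \cref{thm:tradeoff}]
If $D\le n^{2/3}$, then $D\le n^{2/5}D^{2/5}$, and the bound follows from \cref{thm:main} and the bound of \cite{CF23} on $\SSSP$. If $D=\Omega(n^{2/3})$, then \cref{thm:previous} gives a constant approximation in $\tO(D)$ rounds. A breadth-first search estimates $D$ within a factor $2$, which is enough to choose between the two algorithms. The two items are the cases $k=\lceil2/\eps\rceil$ and $k=\lceil\log n\rceil$.
\end{proof}

\begin{proof}[Proof of \cref{thm:stream}]
Theorem 2 of \cite{HLMT26} computes exact single-source shortest paths, with high probability, using $\tO(n)$ space and $n^{1/3+o(1)}$ passes in directed graphs with polynomially bounded nonnegative integer weights.

Run the algorithm of \cref{thm:long} with $T=V$ and $k'$, for all guesses $R$ and all trials in parallel, and output $\alpha R$ for the smallest accepted $R$, or $\infty$ if there is none. Every cycle meets $T$, so this is a $2\alpha$-approximation. We store the parts, labels and radii of all trials, using $\tO(n^{1+8/k'})$ space.

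The stored parts tell us whether an edge of the stream belongs to a given query. To answer the query, multiply the weights by an integer $M$ larger than all identifiers, and add a new source with an edge of weight $M\varphi(s)+\ID(s)$ to each $s\in S$. The distance to $v$ then encodes the answer at $v$. Queries in the same batch share their passes, and the cycle test in step 1 of \cref{alg:trial} takes one more pass per phase. There are $\tO(n^{1/k})$ queries in $O(\log n)$ batches, which gives the claimed bounds.
\end{proof}

\begin{thebibliography}{PRSTV18}

\bibitem[BFHL25]{BFHL25}
K.~Bringmann, N.~Fischer, B.~Haeupler and R.~Latypov.
Near-optimal directed low-diameter decompositions. ICALP 2025.

\bibitem[CCD$^+$26]{CCD26}
Y.-J.~Chang, Y.~Chen, D.~Dey, Y.~Jiang, G.~Mishra, H.~T.~Nguyen and M.~Yang.
The complexity of distributed minimum weight cycle approximation. arXiv:2603.25368, 2026.

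\bibitem[CF23]{CF23}
N.~Cao and J.~T.~Fineman.
Parallel exact shortest paths in almost linear work and square root depth. SODA 2023.

\bibitem[CL21]{CL21}
S.~Chechik and G.~Lifshitz.
Optimal girth approximation for dense directed graphs. SODA 2021.

\bibitem[CLM26]{CLM26}
S.~Chechik, G.~Lifshitz and D.~Mukhtar.
Girth approximations in the CONGEST model. arXiv:2603.27601, 2026.

\bibitem[CLRS20]{CLRS20}
S.~Chechik, Y.~P.~Liu, O.~Rotem and A.~Sidford.
Constant girth approximation for directed graphs in subquadratic time. STOC 2020.

\bibitem[DV20]{DV20}
M.~Dalirrooyfard and V.~Vassilevska Williams.
Conditionally optimal approximation algorithms for the girth of a directed graph. ICALP 2020.

\bibitem[HHWZ25]{HHWZ25}
B.~Haeupler, R.~Hlad\'ik, S.~Wang and Z.~Zhang.
Stronger directed low-diameter decompositions with sub-logarithmic diameter and separation. arXiv preprint, 2025.

\bibitem[HJVX24]{HJVX24}
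A.~Harbuzova, C.~Jin, V.~Vassilevska Williams and Z.~Xu.
Improved roundtrip spanners, emulators, and directed girth approximation. SODA 2024.

\bibitem[HLMT26]{HLMT26}
G.~Hoppenworth, G.~Z.~Li, S.~Mahabadi and J.~Tarnawski.
Semi-streaming reachability and shortest paths in $n^{1/3+o(1)}$ passes. arXiv:2611.05061, 2026.

\bibitem[Li25]{Li25}
J.~Li.
Simpler and faster directed low-diameter decompositions. arXiv preprint, 2025.

\bibitem[LMR94]{LMR94}
F.~T.~Leighton, B.~M.~Maggs and S.~B.~Rao.
Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps. Combinatorica 14, 1994.

\bibitem[MPX13]{MPX13}
G.~L.~Miller, R.~Peng and S.~C.~Xu.
Parallel graph decompositions using random shifts. SPAA 2013.

\bibitem[MR24]{MR24}
V.~Manoharan and V.~Ramachandran.
Improved approximation bounds for minimum weight cycle in the CONGEST model. arXiv:2308.08670. Extended abstract in PODC 2024.

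\bibitem[Nan14]{N14}
D.~Nanongkai.
Distributed approximation algorithms for weighted shortest paths. STOC 2014.

\bibitem[Pel00]{P00}
D.~Peleg.
Distributed Computing: A Locality-Sensitive Approach. SIAM, 2000.

\bibitem[PRSTV18]{PRSTV18}
J.~Pachocki, L.~Roditty, A.~Sidford, R.~Tov and V.~Vassilevska Williams.
Approximating cycles in directed graphs: Fast algorithms for girth and roundtrip spanners. SODA 2018.

\bibitem[Sey95]{S95}
P.~D.~Seymour.
Packing directed circuits fractionally. Combinatorica 15, 1995.

\end{thebibliography}

\appendix

\section{Missing Proofs from \texorpdfstring{\cref{sec:prelim}}{Section 3}}\label{app:proofs}

\begin{proof}[Proof of \cref{lem:query}]
By symmetry, assume that $G'$ is a subgraph of $G$. We may assume that identifiers are positive. Let $M$ be a polynomially bounded integer larger than all of them. Each vertex $v$ simulates itself and a copy $v'$, and we assign weights as follows.
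\begin{itemize}[noitemsep]
\item Copies of neighbors are joined in both directions by edges of weight $1$.
\item For $s\in S$, the edge $(s',s)$ has weight $n(M\varphi(s)+\ID(s))$.
\item Each edge $e$ of $G'$ has weight $nMw(e)$.
\item The other edges of $G$, and the edges $(v',v)$ for $v\notin S$, have a polynomially bounded weight $W_\infty$ that exceeds the weight of every simple path avoiding them.
\end{itemize}
The new network has $2n$ vertices and hop diameter at most $D+1$, and one of its rounds can be simulated in $O(1)$ rounds. Compute distances from the copy of the leader. If no source reaches $v$ in $G'$, the distance to $v$ is at least $W_\infty$. Otherwise it equals
\[
\min_{s\in S}\Bigl(nM\bigl(\varphi(s)+\dist_{G'}(s,v)\bigr)+n\,\ID(s)+y_s\Bigr),
\]
where $y_s<n$ is the hop distance from the leader to $s$. The answer at $v$ can be read off from this number.
\end{proof}

\begin{proof}[Proof of \cref{lem:pairs}]
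Each unordered pair in $P$ contributes at least one to $\sum_{u\in P}|Z(u)|$. Hence $|P|(|P|-1)/2\le b|P|$.
\end{proof}

\begin{proof}[Proof of \cref{lem:product}]
Let $M_t$ be the product of the prices of the first $t$ steps if they are all good, and $0$ otherwise. Keep $M_t$ constant once the process has stopped. Then $M_0=1$, and given the past, the expectation of $M_{t+1}$ is at least $M_t$. So the final value has expectation at least $1$. It is $0$ on runs with a bad step and at most $W$ on all others.
\end{proof}

\end{document}
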